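# Heavy-traffic control of processing networks with general inputs and optimal transport uncertainty

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study scheduling, routing and admission control in a critically loaded network when the law of the inputs is only known to lie in an ambiguity set. The network may have any number of bottlenecks, finite buffers and several nominal allocations. The inputs need not be Markov, renewal, independent or stationary, and the scaling need not be diffusive. Suppose that the scaled nominal models are uniformly integrable and converge to a family of laws on continuous paths, and that the decision maker guards against small perturbations in Wasserstein distance. The main result is that the minimax cost then converges to the value of a game determined by that family alone. The game has a least favorable prior, and discrete-review policies are asymptotically optimal. Without the perturbations, the value of the game is still achievable but need not be optimal. For renewal inputs with finite variances and ambiguity defined by divergences, no perturbation is needed.

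**Keywords:** processing networks, heavy traffic, model uncertainty, optimal transport, dependent inputs, Brownian control problem, least favorable prior, $c\mu$ rule.

## 1 Introduction

This paper concerns an open processing network in heavy traffic whose decision maker (DM) has no trusted stochastic model of it. The DM divides capacity among service activities, which settles sequencing and routing, and she may reject jobs. She pays for holding and for rejections. An adversary, called *nature*, selects the joint law of all arrival, service and routing sequences from an ambiguity set. We ask when the heavy-traffic approach to control remains valid in this situation, and what the limiting problem is.

For a known model the approach is due to Harrison [15]: one solves a Brownian control problem and translates its solution back. Budhiraja and Ghosh [10, 11] proved convergence of the optimal costs for unitary networks. They assume independent renewal inputs, a unique nominal allocation, a bound on deviation probabilities and a regular Skorokhod map. Without uniqueness of the allocation, Atar, Castiel and Reiman obtained a lower bound for parallel servers with one-dimensional workload [3] and matched it for two classes and two servers [4]. Ata, Guang, Harrison and Si [2] set up a network model whose Brownian approximation uses only a functional central limit theorem, and support the resulting policies numerically. Control problems driven by fractional Brownian motion have been studied as formal approximations [14].

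Under model uncertainty, the limit theorems we know concern a single server. Cohen [12] treated the multiclass M/M/1 queue with finite buffers and a Kullback–Leibler penalty. He showed that the $c\mu$ allocation of Atar and Shifrin [6] stays optimal and that only the rejection level changes. Cohen and Saha [13] allowed more general divergences. Atar, Castiel and Shadmi [5] allowed uncertainty in the first two moments of the service times. Each proof is tailored to its ambiguity set and uses the martingale structure of the inputs. Section 5 of [12] asks for an extension to general distributions under second moment conditions, and for a treatment by optimal transport in the spirit of Blanchet and Murthy [9].

We dispense with any specific stochastic model. In the $n$-th system nature chooses a law $P$ and a penalty $\alpha$ from a set $\mathcal A^n$, and the value is
$$
V^n=\inf_{\text{policies}}\ \sup_{(P,\alpha)\in\mathcal A^n}\Big\{\mathbb E_P\int_0^\infty e^{-\varrho t}\big(h(X(t))dt+c\cdot dR(t)\big)-\alpha\Big\},
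$$
where $X$ and $R$ are the scaled queue lengths and rejections. Let $\mathcal A^n$ be a slowly shrinking Wasserstein neighborhood of any uniformly integrable nominal models that converge to a set $\mathcal A$ of laws on continuous paths, with their penalties. We prove (Theorems 3.1 and 4.2) that
$$
\lim_{n\to\infty}V^n=V(\mathcal A)=\max_{\Pi}\Big\{v(P_\Pi)-\int\alpha\,d\Pi\Big\}.
$$
Here $V(\mathcal A)$ is the value of a limiting game, $\Pi$ ranges over priors on $\mathcal A$, and $v(P_\Pi)$ is the optimal cost of the limiting control problem under the mixture $P_\Pi$.

The result has several consequences.

- A functional limit theorem with a continuous limit, together with uniform integrability, suffices to achieve the value of the limiting control problem. This includes long-range dependent inputs. Under transport ambiguity that value cannot be improved.
- Unknown parameters, which the DM may learn, and minimax regret are covered by the same theorem.
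- For renewal inputs with finite variances and likelihood ratios bounded in $L^q$, $q>2$, the limit holds without a Wasserstein neighborhood (Theorem 4.3).
- In the model of [12], the $c\mu$ configuration is optimal in the limiting game for every $\mathcal A$ (Proposition 3.1). It can fail when nature can produce bursts (Section 4.5).

To our knowledge, this is the first heavy-traffic control limit theorem for general networks that assumes no independence structure, and the first under optimal transport ambiguity. It has restrictions. Penalties are bounded, and no rate is obtained. Transport balls of fixed radius are covered only when they are tight with continuous limit points.

The proof uses neither martingales nor dynamic programming. The obstacle is that control values are not continuous under weak convergence, because that topology ignores information [1, 7, 8]. We handle the two directions separately. For the upper bound, each limit law admits a nearly optimal strategy whose cost has an upper semicontinuous majorant. A minimax argument combines finitely many such strategies, and the network tracks the combination path by path. For the lower bound, nature feeds the network a delayed copy of a limit path. This erases any extra information, so every network policy can be simulated in the limiting game.

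Some ingredients are borrowed. Finite-valued controls that depend continuously on finitely many observations appear in Kushner and Martins [19] and in [11]. Discrete review comes from [16], the contraction estimate for reflection from [17], truncated variation from [21], and the minimax scheme from Wald [22].

Section 2 presents the model and Section 3 the limiting game. Section 4 states and proves the main results. Section 5 lists open questions, and Section 6 proves the technical lemmas.

### 1.1 Notation

Write $[I]=\{1,\dots,I\}$, $e_i$ for the unit vectors and $|\cdot|$ for the maximum norm. For a path $f$, let $\|f\|_t=\sup_{s\le t}|f(s)|$, and let $\operatorname{osc}_t(f,s)$ be its modulus of continuity on $[0,t]$ at scale $s$. Paths are right-continuous with left limits and carry the Skorokhod topology. Convergence to a continuous path is thus uniform on compacts (u.o.c.). Laws carry the weak topology. Unless stated otherwise, $C$ depends only on the network, the costs and the initial state, and may change between lines.

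## 2 The queueing model

### 2.1 The network and its inputs

There are $I$ buffers, $J$ activities and a finite set $\mathcal E$ of transitions. Transition $m$ belongs to activity $j(m)$, has nominal rate $\nu_m>0$ and changes the queue lengths by $\xi_m$. Activities are of two kinds.

- An *arrival activity* has one transition, with $\xi_m=e_i$. Its rate is denoted $\lambda_i$. Each buffer has at most one arrival activity.
- A *service activity* $j$ draws on one buffer $i(j)$. Its transitions have $\xi_m=e_k-e_{i(j)}$ or $\xi_m=-e_{i(j)}$. We write $p_j=(p_{jk})_{k\in[I]}$ for its nominal routing fractions.

Let $\mu_j$ be the sum of the rates of the transitions of $j$.

The feasible allocations form a convex polytope $\mathbb U\subset[0,1]^J$. Arrival coordinates equal $1$ on $\mathbb U$, and lowering a service coordinate preserves feasibility. This allows flexible servers, alternate routes and simultaneous use of resources. Set
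$$
r(u)=\sum_m\xi_m\nu_mu_{j(m)},\qquad \mathbb M=\{u\in\mathbb U:r(u)=0\},\qquad \mathcal K=\{t\,r(u):t\ge0,\ u\in\mathbb U\}.
$$
Elements of $\mathbb M$ are called *modes*. The following is assumed throughout.

**Assumption 2.1.**

(i) Some mode serves every buffer at a positive rate.

(ii) There is $\ell\in(0,\infty)^I$ with $\ell\cdot r(u)\ge0$ for all $u\in\mathbb U$.

(iii) There is $w\in(0,\infty)^I$ with $p_j\cdot w<w_{i(j)}$ for every service activity $j$.

Parts (i) and (ii) say that the load is critical and that every buffer holds work for some bottleneck. Part (iii) says that jobs cannot circulate forever.

Since $r(\mathbb U)$ is a polytope containing $0$, the cone $\mathcal K$ is polyhedral and its short vectors belong to $r(\mathbb U)$. Moreover,
$$
\mathbb R^I_+\subset\mathcal K.\tag{2.1}
$$
Indeed, let $\bar p$ be the averaged routing matrix of the mode in (i). Its spectral radius is below $1$ by (iii). Lowering the service flows out of the buffers by a small multiple of $(\mathrm{Id}-\bar p^\top)^{-1}e_i\ge0$ produces a drift proportional to $e_i$.

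Fix a scale $a_n\to\infty$ with $N:=n/a_n\to\infty$. The diffusion scale is $a_n=\sqrt n$. An *input* is a family of counting functions $S_m$ with unit jumps and $S_m(0)=0$. Here $S_m(s)$ counts the transitions $m$ that occur in the first $s$ units of effort given to $j(m)$. We identify the input with
$$
\omega_m(s)=a_n^{-1}\big(S_m(s)-n\nu_ms\big),\qquad m\in\mathcal E,
$$
and let $\Omega^n$ be the set of all such paths.

Queue lengths, divided by $a_n$, must stay in $\mathcal X=\prod_i[0,b_i]\cap\mathbb R^I$, where $b_i\in(0,\infty]$. Entering jobs may be rejected at the buffers in a set $\mathcal I_r$. This set contains all finite buffers, and each of its members has an arrival activity.

Let $T(t)\in\mathbb R^J_+$ be the cumulative effort and $a_nR(t)$ the vector of rejection counts. The scaled state is
$$
X(t)=x^n+Z(t)+N\,r(T(t))-R(t),\qquad Z(t)=\sum_m\xi_m\,\omega_m(T_{j(m)}(t)),\tag{2.2}
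$$
where $x^n\to x\in\mathcal X$. Two paths *agree up to* $T\in\mathbb R_+^J$ if their $m$-th coordinates agree on $[0,T_{j(m)}]$ for every $m$.

**Definition 2.1 (policies).** A policy is a Borel map from an input $\omega\in\Omega^n$ and an independent random seed to a pair $(T,R)$ such that:

(i) $T$ is Lipschitz, $T(0)=0$, $\dot T\in\mathbb U$, and empty buffers receive no service;

(ii) rejections occur only as described above, and $X(t)\in\mathcal X$ for all $t$;

(iii) if $\omega'$ agrees with $\omega$ up to $T(t)$, then for the same seed the controls for $\omega$ and $\omega'$ coincide on $[0,t]$.

### 2.2 The optimization problem with model uncertainty

Fix $\varrho>0$, $c\in(0,\infty)^I$ and a Lipschitz function $h:\mathcal X\to\mathbb R_+$ with $h(y)\ge|y|/C-C$. The cost of a policy $\pi$ is
$$
\mathcal C^n(\pi,\omega)=\int_{[0,\infty)}e^{-\varrho t}\big(h(X(t))dt+c\cdot dR(t)\big).\tag{2.3}
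$$
An *ambiguity set* $\mathcal A^n$ is a nonempty set of pairs $(P,\alpha)$, where $P$ is a law on $\Omega^n$ and $\alpha$ lies in a fixed interval $[0,\bar\alpha]$. Set
$$
V^n(\mathcal A^n)=\inf_\pi\sup_{(P,\alpha)\in\mathcal A^n}\{\mathbb E_P\,\mathcal C^n(\pi,\omega)-\alpha\}.
$$
Expectations include the seed. Nature knows the policy but not the seed.

Finite buffers make large oscillations expensive, so the size of an input must account for them. For $\theta\in(0,\infty]$ and $k\in\mathbb N$, the *truncated variation* is
$$
\mathrm{TV}^\theta_k(\omega)=\inf\Big\{\sum_m\mathrm{Var}_{[0,k]}f_m:\ \|f-\omega\|_k\le\theta\Big\}.
$$
It is nonincreasing in $\theta$, and
$$
\mathrm{TV}^{\theta+\theta'}_k(\omega+\omega')\le \mathrm{TV}^\theta_k(\omega)+\mathrm{TV}_k^{\theta'}(\omega').\tag{2.4}
$$
Define
$$
g_k^\theta=1+\|\omega\|_k+\mathrm{TV}_k^\theta(\omega),\quad G^\theta_s=\sum_{k>s}e^{-\varrho k}g_k^\theta,\quad G^\theta=G_0^\theta,\quad \Gamma_L^\theta=G_L^\theta+(G^\theta-L)^+ .
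$$
Let $\beta=\frac14\min(1,b_1,\dots,b_I)$. Put $\theta_0=\beta/(8|\mathcal E|)$ if some buffer is finite. Otherwise put $\theta_0=\infty$, in which case the truncated variation vanishes. We omit the superscript when $\theta=\theta_0$.

A sequence $(\mathcal A^n)$ is *$\theta$-integrable* if
$$
\lim_{L\to\infty}\limsup_{n\to\infty}\sup_{(P,\alpha)\in\mathcal A^n}\mathbb E_P\,\Gamma^\theta_L=0.
$$
The same term is used for a single set. It suffices that, for some $p>1$, the $L^p$ norms of $g^\theta_k$ have a uniform bound that is summable against $e^{-\varrho k}$. Brownian and fractional Brownian motions have this property for every $\theta$, because a Hölder norm bounds the number of oscillations of size $\theta$.

Finally, define the transport cost and the associated Wasserstein distance by
$$
d(\omega,\omega')=\sum_{k\ge1}e^{-\varrho k}\big(\|\omega-\omega'\|_k+\mathrm{TV}_k^{\theta_0/2}(\omega-\omega')\big),\qquad W(P,Q)=\inf\mathbb E\,d(\omega,\omega').
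$$
The infimum is over all couplings of $P$ and $Q$, with no causality requirement. For infinite buffers, or for uniformly small perturbations, $d$ is a weighted uniform distance.

## 3 The limiting game

### 3.1 Strategies and value

Let $\Omega$ be the space of continuous paths in $\mathbb R^{\mathcal E}$ that start at $0$.

**Definition 3.1 (strategies).** A strategy is a Borel map from $\omega\in\Omega$ and an independent seed to a triple $(T,Y,R)$ such that:

(i) $T$ is Lipschitz, $T(0)=0$ and $\dot T\in\mathbb M$;

(ii) $Y(0)$ and all increments of $Y$ lie in $\mathcal K$;

(iii) $R$ is nonnegative and nondecreasing, and $R_i=0$ for $i\notin\mathcal I_r$;

(iv) $X:=x+Z+Y-R$ stays in $\mathcal X$, with $Z$ as in (2.2);

(v) the causality condition of Definition 2.1(iii) holds.

The cost $\mathcal C(\pi,\omega)$ is again given by (2.3). For a law $P$ on $\Omega$ and a set $\mathcal A$ of pairs $(P,\alpha)$, put
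$$
v(P)=\inf_\pi\mathbb E_P\,\mathcal C(\pi,\omega),\qquad V(\mathcal A)=\inf_\pi\sup_{(P,\alpha)\in\mathcal A}\{\mathbb E_P\,\mathcal C(\pi,\omega)-\alpha\}.
$$
With one mode and a Brownian $P$, the first of these is a Brownian control problem.

### 3.2 Properties of the game

For a strategy or a policy, write $D_k=\sup_{t\le k}(|X(t)|+|R(t)|)$. For $\kappa\in[0,\beta]$, let $\mathcal X_\kappa=\prod_i[\kappa,b_i-\kappa]\cap\mathbb R^I$. By *reflection in $\mathcal X_\kappa$* we mean applying the one-dimensional Skorokhod map to each coordinate. Its upward pushes are part of $Y$, which is allowed by (2.1). Its downward pushes are rejections.

**Lemma 3.1.**

(i) Suppose reflection in $\mathcal X_\kappa$ is used from time $s$ on, with any $T$, starting from $y\in\mathcal X$. For $s\le t\le k$, the sum of $|X(t)|$ and the rejections made since $s$ is at most $|y|+Cg_k$. The cost incurred from $s$ on is at most $C(e^{-\varrho s}|y|+G_s)$.

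(ii) For every strategy or policy, with pathwise cost $\mathcal C$, one has $\sum_ke^{-\varrho k}D_k\le C(\mathcal C+G)$.

Call a strategy *tame* if it uses no seed and there are $\kappa>0$ and $M\ge1$ such that, on every path, $X$ stays in $\mathcal X_\kappa$ and $D_k\le Mg_k$ for all $k$. The next lemma is the source of robustness. Both lemmas are proved in Section 6.

**Lemma 3.2.** There is a constant $C_1$ with the following property. Let $P$ be a law on $\Omega$ with $\mathbb E_PG<\infty$, and let $\eta>0$ and $L\ge1$. Then there are a tame strategy $\pi$ and a bounded upper semicontinuous $f:\Omega\to\mathbb R$ such that
$$
\int f\,dP\le v(P)+\eta,\qquad \mathcal C(\pi,\omega)\le f(\omega)+C_1\Gamma_L(\omega)\quad\text{for all }\omega\in\Omega.
$$

For a probability measure $\Pi$ on $\mathcal A$, write $P_\Pi=\int P\,\Pi(dP,d\alpha)$.

**Theorem 3.1.** Let $\mathcal A$ be compact and $\theta_0$-integrable. Then
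$$
V(\mathcal A)=\max_\Pi\Big\{v(P_\Pi)-\int\alpha\,d\Pi\Big\}.\tag{3.1}
$$
For all $\eta>0$ and $L\ge1$, there are a finite mixture $\pi$ of tame strategies and a bounded upper semicontinuous $F$ such that the cost of $\pi$, averaged over the mixture, satisfies
$$
\mathcal C(\pi,\cdot)\le F+C_1\Gamma_L,\qquad \sup_{(P,\alpha)\in\mathcal A}\Big\{\int F\,dP-\alpha\Big\}\le V(\mathcal A)+2\eta.\tag{3.2}
$$
If there is only one mode and $h$ is convex, then $\pi$ can be a single tame strategy.

**Proof.** Let $V^*$ be the supremum on the right of (3.1). Averaging over $\Pi$ gives $V(\mathcal A)\ge V^*$.

For each $\Pi$, apply Lemma 3.2 to $P_\Pi$ and obtain $(\pi_\Pi,f_\Pi)$. The set
$$
\Big\{\Pi':\int f_\Pi\,dP_{\Pi'}-\int\alpha\,d\Pi'<V^*+2\eta\Big\}
$$
is open and contains $\Pi$. The space of priors is compact, so finitely many of these sets cover it. Let them correspond to $(\pi_l,f_l)$, $l\le k$.

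As $\Pi'$ varies, the vectors $(\int f_l\,dP_{\Pi'}-\int\alpha\,d\Pi')_{l\le k}$ form a convex set that misses $[V^*+2\eta,\infty)^k$. A separating hyperplane yields a probability vector $(q_l)$ such that $F=\sum_lq_lf_l$ satisfies $\int F\,dP-\alpha\le V^*+2\eta$ on $\mathcal A$. Choosing $\pi_l$ with probability $q_l$ gives (3.2). It also gives
$$
V(\mathcal A)\le V^*+2\eta+C_1\sup_{\mathcal A}\mathbb E_P\Gamma_L.
$$
Letting $\eta\to0$ and $L\to\infty$ proves $V(\mathcal A)=V^*$.

Lemma 3.2 also shows that
$$
\limsup_{\Pi'\to\Pi}v(P_{\Pi'})\le v(P_\Pi)+\eta+C_1\sup_{\mathcal A}\mathbb E_P\Gamma_L.
$$
Thus $v(P_\Pi)$ is upper semicontinuous in $\Pi$, and the supremum is attained.

If there is one mode, all the $\pi_l$ share the same $T$. The $q$-average of their controls $(Y,R)$ is then a tame strategy. For convex $h$, its cost is at most the average of their costs. $\square$

Now consider the model of [12]. One server processes $I$ classes, served jobs leave, $\sum_i\lambda_i/\mu_i=1$, $h(y)=\hat h\cdot y$ and $\mathcal I_r=[I]$. There is one mode, and $\mathcal K=\{y:\ell\cdot y\ge0\}$ with $\ell_i=1/\mu_i$. Let $\gamma(z)$ be the state of workload $z$ obtained by filling the buffers in increasing order of $\hat h_i\mu_i$. Let $i^*$ minimize $c_i\mu_i$.

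**Proposition 3.1.** In this model, for every $\mathcal A$, the value $V(\mathcal A)$ is unchanged if the DM must keep $X=\gamma(\ell\cdot X)$ and may reject only from class $i^*$.

**Proof.** Given a strategy, set $X'=\gamma(\ell\cdot X)$, $R'=\mu_{i^*}(\ell\cdot R)e_{i^*}$ and $Y'=X'-x-Z+R'$. Then $\ell\cdot Y'=\ell\cdot Y$, so this is a strategy. On every path, $h(X')\le h(X)$ and $c\cdot dR'\le c\cdot dR$. $\square$

## 4 Asymptotic analysis

### 4.1 The main results

An *imitation* is a sequence of Borel maps $\Phi^n(\omega,\zeta)\in\Omega^n$ of a path $\omega\in\Omega$ and an independent random variable $\zeta$, subject to a delay. The delay requirement is that there are $\varepsilon_n\to0$ with $N\varepsilon_n^2\to\infty$ such that, for all $j$ and $s$, the coordinates of activity $j$ of $\Phi^n(\omega,\zeta)$ on $[0,s]$ depend only on $\zeta$ and on the same coordinates of $\omega$ on $[0,(s-\varepsilon_n)^+]$.

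We relate $\mathcal A^n$ to $\mathcal A$ by two conditions.

**(U)** Every sequence $(P^n,\alpha_n)\in\mathcal A^n$, taken along any subsequence, has a further subsequence converging to some $(P,\alpha')$, where $(P,\alpha)\in\mathcal A$ for some $\alpha\le\alpha'$.

**(L)** There is an imitation such that, for each $(P,\alpha)\in\mathcal A$, one has $\Phi^n(\omega,\zeta)\to\omega$ in probability under $P$. For all large $n$, the law of $\Phi^n(\omega,\zeta)$, paired with a penalty at most $\alpha+o(1)$, belongs to $\mathcal A^n$. The threshold for $n$ and the $o(1)$ are uniform over $\mathcal A$.

**Theorem 4.1.** Let $\mathcal A$ be compact, and let $\mathcal A$ and $(\mathcal A^n)$ be $\theta_0$-integrable.

(a) Under (U), $\limsup_nV^n(\mathcal A^n)\le V(\mathcal A)$. The bound is approached by the discrete-review policies of Section 4.3. If there is one mode and $h$ is convex, these need no seed.

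(b) Under (L), $\liminf_nV^n(\mathcal A^n)\ge V(\mathcal A)$.

When no seed is used, (a) also protects against a nature that reacts to the DM's actions, provided the induced input law lies in $\mathcal A^n$.

Next, let $\mathcal N^n$ be any ambiguity sets, regarded as the nominal models. We say that they *converge* to a set $\mathcal A$ of pairs whose laws are on $\Omega$ if the following two properties hold.

- Every sequence from the $\mathcal N^n$, along any subsequence, has a further subsequence with limit in $\mathcal A$.
- Every point of $\mathcal A$ is the limit of a full sequence from the $\mathcal N^n$.

The set $\mathcal A$ is then compact. By the sequential compactness of Kuratowski convergence, any sets $\mathcal N^n$ whose laws are jointly $C$-tight converge along a subsequence. Put
$$
\mathcal N^n(\delta)=\{(Q,\alpha):Q\text{ is a law on }\Omega^n,\ W(Q,P)\le\delta\text{ for some }(P,\alpha)\in\mathcal N^n\}.
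$$

**Theorem 4.2 (optimal transport).** Let $(\mathcal N^n)$ be $(\theta_0/16)$-integrable and converge to $\mathcal A$. There is a sequence $\delta_n^0\to0$ such that
$$
\lim_{n\to\infty}V^n(\mathcal N^n(\delta_n))=V(\mathcal A)\qquad\text{whenever }\delta_n^0\le\delta_n\to0.
$$
The bound $\limsup_nV^n(\mathcal N^n(\delta_n))\le V(\mathcal A)$ holds for every $\delta_n\to0$, including $\delta_n=0$.

In particular, the value converges to $V(\mathcal A)$ if one first takes the upper or lower limit in $n$ and then lets $\delta\downarrow0$.

**Remark 4.1.** By Lemma 4.2 below, every compact $\mathcal A$ that is $\theta$-integrable for all $\theta$ occurs as such a limit. Examples include the following.

- A single Brownian or fractional Brownian law.
- A compact parametric family of such laws. If $\alpha$ is a continuous benchmark cost, the criterion is minimax regret.
- The closure of the class of Itô processes whose drift and volatility lie in given bounded sets.
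- A transport ball of fixed radius around a Brownian law, for the cost $\int_0^\infty e^{-\varrho t}|\dot\omega-\dot\omega'|^2dt$.

Finally, consider *renewal inputs*, with $a_n=\sqrt n$. Each activity $j$ has an i.i.d. sequence of tasks, and these sequences are independent. A task consists of a duration and a transition. The duration is a positive variable of mean one and finite variance, divided by $\mu_j^n=n\mu_j+\sqrt n\hat\mu_j+o(\sqrt n)$. The transition is $m$ with probability $\nu_m/\mu_j$. The law of the unscaled pair does not depend on $n$. The law $P^n$ of the input then converges to a Brownian law $P^\infty$, under which different activities are independent.

Fix $q\in(2,\infty]$, $A\ge1$ and a continuous convex $\varphi:\mathbb R_+\to\mathbb R_+$ with $\varphi(1)=0$. For $n\le\infty$, set
$$
\mathcal D^n=\Big\{(Q,\alpha):\ \Big\|\frac{dQ}{dP^n}\Big\|_{L^q(P^n)}\le A,\quad \int\varphi\Big(\frac{dQ}{dP^n}\Big)dP^n\le\alpha\le\bar\alpha\Big\}.
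$$

**Theorem 4.3 (divergences).** For renewal inputs, $V^n(\mathcal D^n)\to V(\mathcal D^\infty)$. In addition, the sets $\{(P^n,0)\}$ satisfy the hypotheses of Theorem 4.2.

The choice $q=\infty$ and $\varphi=0$ gives conditional value at risk over the inputs. The choice $A=1$ removes the ambiguity.

### 4.2 Proof of the lower bound

Take a maximizing $\Pi$ in (3.1). Let $\omega$ have law $P=P_\Pi$, and set $\omega^n=\Phi^n(\omega,\zeta)$. Let $\pi^n$ be arbitrary policies, and let $\mathcal C^n$ be their costs on the inputs $\omega^n$.

Averaging (L) over $\Pi$ shows that the robust cost of $\pi^n$ is at least $\mathbb E\,\mathcal C^n-\int\alpha\,d\Pi-o(1)$. It also shows that $\omega^n\to\omega$ in probability and that $\mathbb EG(\omega^n)$ is bounded for large $n$. It therefore suffices to prove
$$
\liminf_n\mathbb E\,\mathcal C^n\ge v(P).\tag{4.1}
$$
Pass to a subsequence that attains the lower limit, which we may assume finite. In this subsection, $C$ may depend on that limit and on the bounds for $\mathbb EG(\omega^n)$ and $\mathbb EG(\omega)$. Network processes carry a superscript $n$, and $G$ stands for $G(\omega)$.

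**Choice of parameters.** Fix $\eta\in(0,1)$. By Lemma 3.1(ii), $\sum_ke^{-\varrho k}\mathbb ED_k^n\le C$. Hence every range of more than $C/\eta$ integers contains an $H$ with $e^{-\varrho H}\mathbb ED_H^n\le\eta$. Fix such a range, far enough out that $\mathbb EG_H\le\eta$ as well.

Choose $\eta'\le\eta$ so that $\mathbb E[G;B]\le\eta$ whenever $\mathbb P(B)\le2\eta'$. Since $\sum_{l\ge1}2^l\mathbf 1_{\{D\ge2^l\}}\le2D$, a fixed finite set of powers of two contains an $M$ with
$$
M\,\mathbb P(D_H^n\ge M)\le\eta'.
$$
Along a further subsequence, $H$ and $M$ do not depend on $n$.

**A strategy that simulates $\pi^n$.** Divide time into blocks of length $\Delta=\varepsilon_n/3$. In the first block, use a fixed mode. In each later block, use the mode nearest to the network's average allocation in the preceding block. This defines $T$ and $Z$. Let $(X^\circ,Y^\circ,R^\circ)$ be the reflection of $x+Z$ in $\mathcal X_\beta$, and put $\Xi=x-x^n+Z-Z^n$.

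Let $\sigma$ be the minimum of $H$ and the first time at which
$$
|X^n|+|R^n|\ge M,\qquad\text{or}\qquad |T-T^n|\ge\varepsilon_n,\qquad\text{or}\qquad|\Xi|\ge\eta\beta.
$$
Before $\sigma$, set
$$
Y=(1-\eta)N\,r(T^n)+\eta Y^\circ,\qquad R=(1-\eta)R^n+\eta R^\circ.
$$
Then $X=(1-\eta)(X^n+\Xi)+\eta X^\circ$ lies in $\mathcal X$, and $Y$ has increments in $\mathcal K$. From $\sigma$ on, use a fixed mode and reflect in $\mathcal X$, starting from $X(\sigma-)$, with $X(0-)=x$. The seed consists of $\zeta$ and the seed of $\pi^n$.

This strategy is causal. Up to and including $\sigma$, we have $T^n\le T+\varepsilon_n$ coordinatewise. By the delay in $\Phi^n$, the values of $\omega$ up to $T(t)$ determine $\omega^n$ up to $T^n(t\wedge\sigma)$. They therefore determine the network's history on $[0,t\wedge\sigma]$, and with it the controls and $\sigma$ on $[0,t]$.

**Early stopping is rare.** Suppose $D_H^n<M$. By (2.2), the average allocation $\bar u$ over a block contained in $[0,H]$ satisfies
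$$
|r(\bar u)|\le\frac{C(M+\|\omega^n\|_H)}{N\Delta}.
$$
Hoffman's bound [18] states that the distance to a nonempty polyhedron is at most a constant times the violation of its constraints. Thus $\operatorname{dist}(\bar u,\mathbb M)\le C|r(\bar u)|$. Summing over blocks gives
$$
\|T-T^n\|_\sigma\le2\Delta+\frac{CH(M+\|\omega^n\|_H)}{N\Delta}.
$$
Since $N\varepsilon_n^2\to\infty$, the right side is below $\varepsilon_n$ with probability tending to one. Also, $\omega^n\to\omega$ in probability and $\omega$ is continuous, so $\|\Xi\|_\sigma\to0$ in probability. Hence
$$
\limsup_n\mathbb P(\sigma<H)\le\eta'/M.
$$

**Comparison of costs.** Before $\sigma$,
$$
h(X)\le h(X^n)+C\eta(1+|X^n|+|X^\circ|).
$$
By Lemma 3.1, the expected cost before $\sigma$ is thus at most $\mathbb E\,\mathcal C^n+C\eta$.

By Lemma 3.1(i), the cost from $\sigma$ on is at most $C(e^{-\varrho H}D_H^n+\eta G+G_H)$ when $\sigma=H$. It is at most $C(M+G)$ when $\sigma<H$. Therefore
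$$
v(P)\le\mathbb E\,\mathcal C^n+C\eta+C\,\mathbb E[M+G;\sigma<H]\le\mathbb E\,\mathcal C^n+C\eta+o(1).
$$
Letting $\eta\to0$ proves (4.1), and hence Theorem 4.1(b). $\square$

### 4.3 Proof of the upper bound

#### 4.3.1 The safety rule

The *safety rule* switches off each service activity whose buffer holds fewer than $|\mathcal E|$ jobs, and rejects each job that would overflow a buffer. It keeps $X$ in $\mathcal X$ on every input. The *safe policy* runs a fixed mode subject to this rule.

Suppose that a fixed allocation $u$ is run from time $s$, subject to the rule, possibly with additional voluntary rejections $R^v$. Let $R^f$ be the forced rejections, with both processes counted from $s$. Let $\Lambda_j(t)=N\mu_j\int_s^t(u_j-\dot T_j)$ be the lost service. Then
$$
X=\Psi+\sum_j\Lambda_j(e_{i(j)}-p_j)-R^f,\tag{4.2}
$$
where
$$
\Psi(t)=X(s)+Z(t)-Z(s)+Nr(u)(t-s)-R^v(t).
$$

**Lemma 4.1.** For all large $n$, the following hold on every input.

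(i) $\sum_j\Lambda_j(t)\le C\big(a_n^{-1}+|R^f(t)|+\max_i\sup_{[s,t]}(-\Psi_i)^+\big)$.

(ii) If $\Psi$ oscillates by at most $2\beta$ on $[s,t]$, then $R_i^f(t)\le\sup_{[s,t]}(\Psi_i-b_i)^++a_n^{-1}$.

(iii) The cost of the safe policy from time $s$ on is at most $C(e^{-\varrho s}|X(s)|+G_s)$.

The proof is in Section 6.

#### 4.3.2 Tracking a tame strategy

For $\omega\in\Omega^n$, extended by zero to negative times, put $\tilde\omega(s)=n\int_{s-1/n}^s\omega$. This is a causal map into $\Omega$. Averaging an approximating function in the same way shows that $g_k(\tilde\omega)\le g_k(\omega)$.

**Proposition 4.1.** Under the hypotheses of Theorem 4.1(a), let $\pi$ be a tame strategy and let $\eta>0$. There are policies $\pi^n$ without seed such that
$$
\limsup_n\sup_{(P,\alpha)\in\mathcal A^n}\mathbb E_P\big[\mathcal C^n(\pi^n,\omega)-\mathcal C(\pi,\tilde\omega)\big]\le C\eta.
$$

**Proof.** Let $\kappa$ and $M$ be the constants of $\pi$, and assume $\eta<1$. All estimates below hold uniformly over $\mathcal A^n$ for large $n$. By (U) and compactness of $\mathcal A$, the inputs are uniformly $C$-tight.

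*Parameters.* Choose an integer $H$ with $M\,\mathbb EG_{H-1}\le\eta$. Then choose $L$ so that $M'=ML+|x|+2$ satisfies
$$
\mathbb E[M'+G;\,g_H>L]\le\eta.
$$
Finally, choose $\Delta=H/K\le\eta/M'$ so small that the event
$$
B=\{g_H\le L\}\cap\{|\mathcal E|\operatorname{osc}_{H+1}(\omega,2\Delta)\le\eta\wedge(\kappa/4)\}
$$
satisfies $\mathbb E[M'+G;B^c]\le2\eta$.

*The policy.* Let $(T,Y,R,X)$ be the processes of $\pi$ on $\tilde\omega$. Put $s_0=0$. For $k\ge1$, let $s_k$ be the first point in a fixed enumeration of the rationals of $((k-1)\Delta,k\Delta)$ such that
$$
h(X(s_k))\le\eta+\frac1\Delta\int_{(k-1)\Delta}^{k\Delta}h(X(t))\,dt.\tag{4.3}
$$
Such a point exists by right-continuity. Let $(y_0,z_0)=(Y(0),R(0))$. For $k\ge1$, let $(y_k,z_k)$ be the increment of $(Y,R)$ from $s_{k-1}$ to $s_k$.

On $\{g_H\le L\}$, these vectors are bounded by $CM'$. Fix $\tau$ so large that every $y\in\mathcal K$ of this size equals $\tau r(u)$ for some $u\in\mathbb U$, and that $\tau\lambda_i\ge CM'$ for $i\in\mathcal I_r$. Stage $k=0,\dots,K-1$ of the policy has two parts.

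1. *Push.* For $\tau/N$ time units, use the allocation $u$ of least Euclidean norm with $\tau r(u)=y_k$. Reject an evenly spaced fraction $(z_k)_i/(\tau\lambda_i)$ of the external arrivals to each $i\in\mathcal I_r$.
2. *Copy.* For $\Delta$ time units, use the allocation that $\pi$ uses on $[k\Delta,(k+1)\Delta]$.

The safety rule is in force throughout. The DM switches permanently to the safe policy at the first of the following events:

- the last stage ends;
- a push exceeds the bound $CM'$;
- $|X^n|+|R^n|\ge M'$;
- after the first push, the state is within $(|\mathcal E|+1)/a_n$ of the boundary of $\mathcal X$.

Pushes only add effort. Until the switch, the network has therefore observed all the data that $\pi$ requires, so the policy is causal. By Lemma 4.1(iii), its cost on every input is at most $C(M'+G)$.

*Behavior on $B$.* Below, $o(1)$ denotes a quantity bounded by a constant, depending on the fixed parameters, times
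$$
\operatorname{osc}_{H+1}(\omega,n^{-1}+K\tau/N)+a_n^{-1}+N^{-1}+|x^n-x|.
$$
This tends to zero in probability.

In a push where the safety rule is inactive, the state follows a straight segment with displacement $y_k-z_k$, up to an error $o(1)$. The same is true of the first push, even if $x$ lies on the boundary. To see this, consider a fixed initial portion of that push on which the segment has length at most $\beta$. The process $\Psi$ leaves $\mathcal X$ by at most $o(1)$ there. Parts (ii) and (i) of Lemma 4.1 give $R^f=o(1)$ and $\Lambda=o(1)$. The rest of the segment is bounded away from the boundary, because it ends at $X(0)\in\mathcal X_\kappa$.

By induction, in the copy phase of stage $k$ the state is
$$
x+Z^n+Y(s_k)-R(s_k)+o(1).
$$
From this phase through the start of the next push, the network's effort differs from $T(s_k)$ by at most $2\Delta+K\tau/N$. On $B$, the state is thus within $\eta\wedge(\kappa/4)+o(1)$ of $X(s_k)\in\mathcal X_\kappa$. Later pushes join such points, so they stay in the interior by convexity. Since $D_H\le ML$, no early switch occurs on $B$, apart from an event of vanishing probability.

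*Cost on $B$.* Each rejection of $\pi$ is postponed or omitted, up to $o(1)$. By (4.3), the holding cost in stage $k\ge1$ exceeds that of $\pi$ on $[(k-1)\Delta,k\Delta]$ by at most $C\eta\Delta e^{-\varrho k\Delta}+o(1)$. The holding cost in stage $0$ is at most $CM'\Delta+o(1)\le C\eta+o(1)$. The cost after the last stage is at most
$$
C\big(e^{-\varrho H}(Mg_H+1)+G_H\big)\le CMG_{H-1}.
$$
The cost before the switch is bounded by $CM'$, so the $o(1)$ terms also vanish in expectation. Adding the contribution of $B^c$ proves the proposition. $\square$

#### 4.3.3 Asymptotic bound for the costs

Take the mixture $\pi$ and the function $F$ from Theorem 3.1. Draw one of its tame strategies and track it as in Proposition 4.1. For any sequence $(P^n,\alpha_n)\in\mathcal A^n$, the expected cost minus the penalty is at most
$$
\mathbb E_{P^n}F(\tilde\omega)-\alpha_n+C_1\mathbb E_{P^n}\Gamma_L+C\eta+o(1).
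$$
By (U), along a further subsequence the law of $\tilde\omega$ converges to $P$ and $\alpha_n\to\alpha'\ge\alpha$, where $(P,\alpha)\in\mathcal A$. The function $F$ is bounded and upper semicontinuous. By (3.2), the upper limit of the first two terms is therefore at most $V(\mathcal A)+2\eta$.

Let $L\to\infty$ and $\eta\to0$. This proves Theorem 4.1(a), and a diagonal argument gives a single sequence of policies that achieves the bound. $\square$

### 4.4 Proofs of Theorems 4.2 and 4.3

Put $\varepsilon_n=N^{-1/3}$. For $\omega\in\Omega$, let $\Phi^n\omega$ be the input with counting functions
$$
S_m(s)=\Big\lfloor\max_{t\le s}\big(n\nu_mt+a_n\omega_m((t-\varepsilon_n)^+)\big)\Big\rfloor.
$$

**Lemma 4.2.** The maps $\Phi^n$ form an imitation, and $\Phi^n\omega_n\to\omega$ whenever $\omega_n\to\omega$ in $\Omega$. For each $\theta\le\theta_0$ and all large $n$, one has $g_k^{2\theta}(\Phi^n\omega)\le Cg_k^\theta(\omega)$.

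**Lemma 4.3.** Consider renewal inputs.

(i) For $\theta>0$ and $p\in[1,2)$, there is a constant $C'$ with $\|g_k^\theta\|_{L^p(P^n)}\le C'k^2$ for all $k$ and all large $n$.

(ii) There is an imitation that maps $P^\infty$ to $P^n$ and converges to $\omega$ in probability under $P^\infty$.

Both lemmas are proved in Section 6.

**Proof of Theorem 4.2.** If $\omega^n\to\omega$ u.o.c., then $\mathrm{TV}_k^{2\theta}(\omega)\le\mathrm{TV}_k^\theta(\omega^n)$ for large $n$. Skorokhod's representation and Fatou's lemma therefore show that $\mathcal A$ is $(\theta_0/8)$-integrable.

By (2.4), $g_k(\omega')$ is at most $g_k^{\theta_0/2}(\omega)$ plus the $k$-th undiscounted summand of $d(\omega,\omega')$. Hence, for any $\delta_n\to0$, the sets $\mathcal N^n(\delta_n)$ are $\theta_0$-integrable and satisfy (U). This gives the upper bound.

For the lower bound, write $\Phi^nP$ for the image law and set
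$$
\delta_n^0=\frac1n+\sup_{(P,\alpha)\in\mathcal A}\ \inf_{(P',\alpha')\in\mathcal N^n}\{W(\Phi^nP,P')+|\alpha-\alpha'|\}.
$$
Condition (L) holds whenever $\delta_n\ge\delta_n^0$ and $\delta_n^0\to0$. It remains to prove the latter.

Take nearly maximizing pairs $(P_n,\alpha_n)\in\mathcal A$. Along a further subsequence of any subsequence, they converge to some $(P,\alpha)\in\mathcal A$. Then $\Phi^nP_n\to P$ by Lemma 4.2. Choose $(P_n',\alpha_n')\in\mathcal N^n$ converging to $(P,\alpha)$.

Couple $\omega^n\sim\Phi^nP_n$ and $\hat\omega^n\sim P_n'$ so that both converge almost surely to the same continuous path. Each summand of $d(\omega^n,\hat\omega^n)$ then tends to zero. By (2.4), the $k$-th summand is at most
$$
e^{-\varrho k}\big(g_k^{\theta_0/4}(\omega^n)+g_k^{\theta_0/4}(\hat\omega^n)\big).
$$
Both sequences of laws are $(\theta_0/4)$-integrable, the first by Lemma 4.2. Thus $\mathbb E\,d(\omega^n,\hat\omega^n)\to0$, as required. $\square$

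**Proof of Theorem 4.3.** Lemma 4.3(i) gives the last assertion. By Fatou's lemma, its bound also holds for $P^\infty$. Since $q>2$, Hölder's inequality shows that $(\mathcal D^n)$ and $\mathcal D^\infty$ are $\theta_0$-integrable.

We use two standard properties of divergences defined by convex functions [20]. They are jointly lower semicontinuous under weak convergence, and they do not increase when the same Markov kernel is applied to both laws. The $L^q$ constraint has the corresponding properties; for $q=\infty$ it reads $Q\le AP^n$.

The bound $Q(B)\le AP^n(B)^{1-1/q}$ gives tightness. Lower semicontinuity then gives (U) and compactness of $\mathcal D^\infty$.

The imitation of Lemma 4.3(ii) is a kernel that sends $P^\infty$ to $P^n$. It therefore sends $\mathcal D^\infty$ into $\mathcal D^n$ with unchanged penalties. Its convergence in probability persists under every $Q\ll P^\infty$. So (L) holds, and Theorem 4.1 applies. $\square$

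### 4.5 The role of the hypotheses

**Weak convergence alone does not give the lower bound.** Take one infinite buffer with $\lambda=\mu=1$, $h(y)=y$, $c=0.9$, $\varrho=1$ and $x=1$. Let $P$ give equal weight to two paths. On the first, $Z=0$. On the second, $Z$ vanishes until time $1$ and then falls linearly to $-1$ in $0.01$ time units.

A strategy learns nothing before time $1$. Each unit rejected before that time costs at least $0.9$. Each unit kept until then costs at least $1-e^{-1}+0.45e^{-1}$ on average. Hence $v(P)>0.79$.

Now approximate the two paths by inputs whose first arrival times differ. The DM identifies the path immediately. By Theorem 4.1(a), applied to each path, her limiting cost is at most $\frac12(0.9+1-e^{-1}+0.01)<0.78$.

**Bursts defeat the workload reduction and the $c\mu$ rule.** In the single-server model, take $\mu=(1,1)$, $\lambda=(\frac12,\frac12)$, $b=(1,1)$ and $\hat h=(2,1)$, with a large common rejection cost. Let the input be regular except for a burst of class 2 arrivals at time $1$, of duration $o(1/N)$.

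If $x=0$ and the burst has size $2$, the network must reject one unit. In the limiting game nothing need be rejected, however steep the corresponding continuous ramp is.

If $x=(0,1)$ and the burst has size $1$, a policy that keeps the $c\mu$ configuration must reject one unit. A policy that first moves the work to buffer 1 rejects only a vanishing amount, and is better for a large rejection cost.

## 5 Future outlook

1. For a ball of fixed radius in the uniform norm, nature can produce bursts. We do not identify the limiting value in that case. Section 4.5 suggests that it depends on the buffer configuration and not only on the workload.
2. For Brownian nominal models, the sharp order of the excess cost as a function of the transport radius remains open.
3. With several modes our policies randomize. A nature that observes the seed would lead to a different game.
4. Unbounded penalties, such as the full Kullback–Leibler penalty of [12], require an additional argument that confines nature to a uniformly integrable set.

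## 6 Proofs

**Proof of Lemma 3.1.** (i) Suppose some buffer is finite. Starting at $s$, cut time whenever $Z$ has moved by $\beta/2$ since the preceding cut. If $\|f-\omega\|_k\le\theta_0$, then $\sum_m\xi_mf_m(T_{j(m)})$ is within $\beta/8$ of $Z$ on $[0,k]$. This function therefore moves by at least $\beta/4$ between consecutive cuts. It follows that
$$
\text{the number of cuts in }(s,k]\text{ is at most }4\,\mathrm{TV}^{\theta_0}_k(\omega)/\beta.\tag{6.1}
$$
Between cuts, $Z$ oscillates by at most $\beta$, while each side of $\mathcal X_\kappa$ has length at least $2\beta$. Each reflected coordinate thus meets at most one endpoint, and its regulator grows by at most $\beta$. For an infinite buffer, the only regulator is at most $\beta+2\|Z\|_k$. The initial push into $\mathcal X_\kappa$ has size at most $\beta$. This gives the pathwise bound, and integration by parts gives the cost bound.

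(ii) By Assumption 2.1(ii), $\ell\cdot Y$ is nondecreasing, where $Y=Nr(T)$ in the case of a policy. For $t\le k\le t'\le k+1$,
$$
\ell\cdot X(t)\le\ell\cdot X(t')+C\|\omega\|_{k+1}+\ell\cdot R(k+1).
$$
Integrate over $t'$, multiply by $e^{-\varrho k}$ and sum. The result follows from $\int_0^\infty e^{-\varrho t}(|X|+|R|)\,dt\le C(1+\mathcal C)$. $\square$

**Proof of Lemma 3.2.** It suffices to obtain $\int f\,dP\le v(P)+5\eta$. We take $C_1$ large enough for the applications of Lemma 3.1(i) below.

*Step 1: a margin.* Choose a strategy with expected cost at most $v(P)+\eta$. By Fubini's theorem, we may fix its seed. Replace its $(Y,R)$ by a convex combination with the reflection in $\mathcal X_\beta$ that uses the same $T$. Give the reflection a small weight $\chi>0$. By Lemma 3.1, the expected cost rises by $O(\chi)$.

We thus obtain a strategy $(T,Y,R)$ with expected cost at most $v(P)+2\eta$ whose state stays in $\mathcal X_{2\kappa}$, where $\kappa=\chi\beta/2$. By Lemma 3.1(ii), there is an integer $H\ge L$ with $C_1e^{-\varrho H}\mathbb ED_H\le\eta$. Since $D_H$ is integrable, there is $M>|x|+2$ such that $A:=C_1(M+L)$ satisfies $A\,P(D_H>M-1)\le\eta$.

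*Step 2: discretization with a head start.* Take a mode $\bar u$ that is positive in every coordinate in which some mode is positive. Take an integer $k_0$ with $k_0\bar u_j\ge2$ in those coordinates. Let $\Delta=H/K$ and $t_k=(k-k_0)^+\Delta$. For $0\le k<K$, define actions $(y_k,z_k,u_k)$ as follows.

- Put $(y_0,z_0)=(Y(0),R(0))$. For $k\ge1$, let $(y_k,z_k)$ be the increment of $(Y,R)$ from $t_{k-1}$ to $t_k$.
- Put $u_k=\bar u$ for $k<k_0$, and $u_k=(T(t_{k+1})-T(t_k))/\Delta$ for $k\ge k_0$.

Round each action measurably, with error at most $K^{-2}$, to a fixed countable dense subset of $\mathcal K\times\mathbb R_+^{\mathcal I_r}\times\mathbb M$. Apply the impulse $(y_k,z_k)$ at time $k\Delta$, and use the mode $u_k$ until time $(k+1)\Delta$. Denote the resulting processes by primes.

For $k<k_0$, the actions are deterministic. For $k\ge k_0$ and $\bar u_j>0$,
$$
T'_j(k\Delta)\ge k_0\Delta\bar u_j+T_j(t_k)-\Delta\ge T_j(t_{k+1}).
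$$
The other coordinates of $T$ vanish. By causality, the first $k+1$ actions are therefore determined by $\omega$ up to $T'(k\Delta)$.

For $t\in[k\Delta,(k+1)\Delta)$,
$$
|X'(t)-X(t_k)|\le C\operatorname{osc}_H(\omega,(k_0+2)\Delta)+C/K.
$$
Suppose $D_H\le M-1$. For large $K$, the closure of the trajectory of $(X',R')$ on $[0,H)$ then lies in the open set
$$
\mathcal O=\{(y,z):y\in\operatorname{int}\mathcal X_\kappa,\ |y|+|z|<M\}.
$$
As $K\to\infty$, the holding cost on $[0,H)$ converges to the original one, because $X$ is bounded and has countably many jumps. Rejections are only postponed or omitted, up to rounding.

Define $f^*$ to equal $A$ if the closure of the trajectory is not contained in $\mathcal O$. Otherwise let it be the minimum of $A$ and
$$
\text{cost on }[0,H)\;+\;C_1e^{-\varrho H}|X'(H-)|.\tag{6.2}
$$
By the reverse Fatou lemma and Step 1, $\mathbb Ef^*\le v(P)+4\eta+o(1)$ as $K\to\infty$. Fix $K$ so that the $o(1)$ is at most $\eta/2$.

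*Step 3: stable decisions.* Retain finitely many action sequences that carry almost all the probability. Consider an initial segment of a retained sequence, together with its next action. The set of paths that produce them is measurable with respect to $\omega$ up to the deterministic effort level reached by that segment. Approximate this set in $P$-measure by a set that depends on finitely many of those path values and has $P$-null boundary.

Define a *plan* by taking, after each segment, the first action whose approximating set contains $\omega$. If there is no such action, the plan stops. The plan is causal. With sufficiently good approximations, it differs from the actions of Step 2 with probability at most $\eta/(2A)$.

*Step 4: the strategy.* Let $\pi$ follow the plan until the first of the following events:

- time $H$ is reached;
- the plan stops;
- an impulse would land outside $\mathcal O$, in which case it is not applied;
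- the trajectory reaches the boundary of $\mathcal O$.

From then on, $\pi$ uses a fixed mode and reflects in $\mathcal X_\kappa$. By Lemma 3.1(i), $\pi$ is tame and
$$
\mathcal C(\pi,\cdot)\le C_1(M+G)\le A+C_1(G-L)^+.
$$

Let $O$ be the set of paths that avoid the boundaries of all approximating sets, on which the plan does not stop, and for which the closure of the planned trajectory lies in $\mathcal O$. This set is open. The actions are locally constant on it, so the quantity (6.2), computed for the plan, is continuous there.

Let $f$ be the minimum of that quantity and $A$ on $O$, and let $f=A$ off $O$. Then $f$ is bounded and upper semicontinuous, and $\int f\,dP\le v(P)+5\eta$. On $O$, Lemma 3.1(i) bounds the cost of $\pi$ by (6.2) plus $C_1G_H$. Since $H\ge L$, the two cost bounds give $\mathcal C(\pi,\cdot)\le f+C_1\Gamma_L$. $\square$

**Proof of Lemma 4.1.** (i) The process $\Lambda^i=\sum_{j:i(j)=i}\Lambda_j$ grows only while $X_i<|\mathcal E|/a_n$. Evaluate (4.2) along times approaching the last such time before $t$. This gives
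$$
\Lambda^i(t)\le\frac{|\mathcal E|}{a_n}+\sup_{[s,t]}(-\Psi_i)^++R_i^f(t)+\sum_jp_{ji}\Lambda_j(t).
$$
Multiply by $w_i$ and sum over $i$. By Assumption 2.1(iii), the last terms contribute at most a fixed fraction, below one, of $\sum_iw_i\Lambda^i(t)$. They can therefore be absorbed on the left.

(ii) Let $t'$ be the time of the last forced rejection at buffer $i$ in $[s,t]$. Then $X_i(t')>b_i-a_n^{-1}$.

Suppose that $X_i<|\mathcal E|/a_n$ at some earlier time in $[s,t']$. After the last such period, $\Lambda^i$ is constant. The other control terms in (4.2) can only lower $X_i$. Hence $X_i(t')\le2|\mathcal E|/a_n+2\beta$, which is impossible for large $n$ because $b_i\ge4\beta$.

Thus $\Lambda^i(t')=0$, and (4.2) gives $R_i^f(t')\le\Psi_i(t')-X_i(t')$.

(iii) Here $\Psi=X(s)+Z-Z(s)$. If some buffer is finite, use the cuts of (6.1). The jumps of $Z$ are $O(a_n^{-1})$, so its oscillation between consecutive cuts, endpoints included, is at most $2\beta$ for large $n$. Applying (ii) on each such interval gives $|R^f(k)|\le Cg_k$. Part (i) then gives $\sum_j\Lambda_j(k)\le Cg_k$. Hence $|X(t)|\le|X(s)|+Cg_k$ for $s\le t\le k$, and the cost bound follows. $\square$

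**Proof of Lemma 4.2.** The maximum defining $S_m$ is continuous, nondecreasing and initially zero. So $S_m$ is a counting function with unit jumps, and the delay property is immediate. Up to an error $a_n^{-1}$, the $m$-th coordinate of $\Phi^n\omega$ is
$$
\phi(s)=\sup_{t\le s}\big\{\omega_m((t-\varepsilon_n)^+)-N\nu_m(s-t)\big\}.
$$
We have $\omega_m((s-\varepsilon_n)^+)\le\phi(s)\le\|\omega\|_s$, and the supremum is attained within $2\|\omega\|_s/(N\nu_m)$ of $s$. This gives the convergence and the bound on the uniform norm.

The map $\omega_m\mapsto\phi$ is $1$-Lipschitz in the uniform norm. Applied to a function $f$ of bounded variation, it produces a function whose upward variation on $[0,k]$ is at most $\mathrm{Var}_{[0,k]}f$. The total variation of that function is then at most $2\mathrm{Var}_{[0,k]}f+2\|f\|_k$. Taking $f$ within $\theta$ of $\omega_m$ proves the last claim once $a_n^{-1}\le\theta$. $\square$

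**Proof of Lemma 4.3.** (i) Apart from a bounded drift, $\sqrt n\,\omega_m(s)/\sqrt n$ is the sum of two terms. The first is a centered square-integrable random walk, stopped at the first completion after $s$ and divided by $\sqrt n$. The second is bounded by a constant times $(1+\text{the current unscaled duration})/\sqrt n$. The expected number of tasks begun by effort $k$ is $O(nk)$. Doob's inequality and Wald's identities therefore give $\mathbb E\|\omega\|_k^2=O(k^2)$.

For each activity, divide the effort axis into cycles. A cycle ends at the first completion by which that activity's path has left the ball of radius $\theta$ around its value at the start of the cycle. The cycle lengths are i.i.d. By the functional central limit theorem, for large $n$ they exceed a fixed positive number with probability at least $1/2$. The number of cycles that meet $[0,k]$ is thus $O(k)$ in every $L^{p'}$ with $p'<\infty$.

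Within a cycle, the path stays in the ball until the last task begins, and is linear during that task. Approximate it by its initial value on the first part and by itself on the second. Each cycle then contributes at most $C\|\omega\|_k$ to $\mathrm{TV}_k^\theta$. Hölder's inequality completes the proof.

(ii) First fix $\varepsilon>0$. Group the tasks of activity $j$ into blocks of $\lfloor n\mu_j\varepsilon\rfloor$ tasks. A block occupies an effort interval whose length tends to $\varepsilon$ in probability. Its piece of the scaled input converges in law to the corresponding Brownian piece of length $\varepsilon$.

By Skorokhod's representation and disintegration, a block can therefore be generated from a Brownian piece and an independent uniform variable. The block has the correct law, and its path is within $o(1)$ of the Brownian piece in probability.

Generate the blocks $l=0,1,\dots$ in order. If $l\ge3$ and block $l$ starts at an effort level of at least $(l-1)\varepsilon$, use the increments of the activity's coordinates of $\omega$ on $[(l-3)\varepsilon,(l-2)\varepsilon]$. Otherwise use an independent Brownian piece taken from $\zeta$.

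The choice depends only on earlier blocks, which are independent of the new increments. Under $P^\infty$, the blocks are thus i.i.d. and independent across activities, so the input has law $P^n$. A block that starts by effort $s$ uses $\omega$ only on $[0,(s-\varepsilon)^+]$, which is the delay property.

As $n\to\infty$, the starting level of block $l$ tends to $l\varepsilon$ in probability. The input therefore converges in probability to a path that follows three auxiliary Brownian pieces and then the increments of $\omega$, delayed by $3\varepsilon$. This path converges to $\omega$ as $\varepsilon\to0$. Taking $\varepsilon=\varepsilon_n\to0$ sufficiently slowly gives the required imitation. $\square$
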